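# A touching argument for the anisotropic area blow-up theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Philippis, De Rosa and Hirsch proved that the area blow-up set of a sequence of codimension-one varifolds with controlled anisotropic first variation has bounded anisotropic mean curvature in the viscosity sense. We give a one-page proof from the definitions. Their curvature computation and tilt estimates are replaced by the fact that two functions which touch have the same gradient. The proof uses no ellipticity, so it applies to every convex integrand of class $C^2$.

## 1. The theorem

Let $\Omega\subset\mathbb R^{m+1}$ be open. An *integrand* is a function $F(x,\nu)$ on $\Omega\times\mathbb R^{m+1}$ which is a norm in $\nu$ for each $x$ and is of class $C^2$ on $\{\nu\neq0\}$. We write $F_x,F_\nu$ for its partial gradients and $F^*(x,\cdot)$ for the dual norm. When the arguments of $F,F_x,F_\nu$ are omitted, they are $(x,\nu)$.

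A *varifold* is a Radon measure $V$ on $\Omega\times\mathbb S^m$ which is even in $\nu$. Its projection to $\Omega$ is $\|V\|$, and its energy is $\int F\,dV$. The deformation $x\mapsto x+tY(x)$ sends an area-weighted normal $\nu$ to
$$\operatorname{cof}(I+tDY)\,\nu=\nu+t\big((\operatorname{div}Y)\,\nu-\nabla_x(\nu\cdot Y)\big)+O(t^2).$$
So the first variation of the energy along $Y\in C^1_c(\Omega,\mathbb R^{m+1})$ is $\delta_FV(Y)=\int\operatorname{div}_FY\,dV$, where
$$\operatorname{div}_FY(x,\nu):=F\operatorname{div}Y+F_x\cdot Y-F_\nu\cdot\nabla_x(\nu\cdot Y).\tag{1}$$
Here $x$ and $\nu$ are independent variables, and $\operatorname{div}$ is the ordinary divergence in $\mathbb R^{m+1}$.

**Definition.** Let $h\ge0$. A relatively closed set $Z\subset\Omega$ is an *$(m,h)$-set with respect to $F$* if
$$\operatorname{div}\big[F_\nu(x,\nabla f(x))\big]\le h\quad\text{at }x=p\tag{2}$$
whenever $f\in C^2(\Omega)$, $f|_Z$ has a local maximum at $p$, and $\nabla f(p)\ne0$.

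Put $v=\nabla f(p)/|\nabla f(p)|$. By the chain rule and homogeneity, (2) reads
$$F_{\nu\nu}(p,v):D^2f(p)+|\nabla f(p)|\operatorname{tr}F_{x\nu}(p,v)\le h\,|\nabla f(p)|.\tag{2$'$}$$
This is [DDH, Definition 3.1], in the form (ii) of [DDH, Proposition 3.1]. The other two forms are derived in Section 3.

**Theorem 1.** *Let $F$ be an integrand and $h\geq0$. For a varifold $V$ and a compact set $K\subset\Omega$, put*
$$\Lambda_K(V)=\sup\Big\{\delta_FV(Y)-h\int F^*(x,Y)\,F\,dV\ :\ Y\in C^1_c(\Omega,\mathbb R^{m+1}),\ |Y|\le\mathbf 1_K\Big\}.$$
*Let $V_k$ be varifolds with $\limsup_k\Lambda_K(V_k)<\infty$ for every compact $K\subset\Omega$. Then*
$$Z=\{x\in\Omega:\ \limsup_k\|V_k\|(B_r(x))=\infty\text{ for every }r>0\}$$
*is an $(m,h)$-set with respect to $F$.*

### Previous results

White [W2, Theorem 2.6] introduced $(m,h)$-sets and proved the theorem for the area functional, in every codimension. Solomon and White [SW] had earlier proved a maximum principle for codimension-one varifolds that are stationary for an even elliptic integrand.

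Theorem 1 is the main theorem of De Philippis, De Rosa and Hirsch [DDH, Theorem 3.4]. Theirs is the only previous proof I know. Later work, such as [KS], quotes this theory for uniformly convex norms.

The proof in [DDH] tests the first variation with a multiple of the Solomon–White field $X=F_\nu(x,\nabla f)$. It controls the result in four steps:

1. It evaluates $\operatorname{div}_FX$ on the tangent planes of the level sets of $f$. This uses a computation of the anisotropic mean curvature in terms of the second fundamental form [DDH, Proposition 2.1 and Remark 2.2].
2. On other planes, it bounds the error linearly in the tilt.
3. It uses uniform ellipticity to obtain a gain that is quadratic in the tilt.
4. It absorbs the error into the gain in a thin layer, and treats the rest of the integral separately.

### What is new

I keep the field $X$ and White's localization. All four steps above are replaced by Lemma 2, whose proof is one application of the first-derivative test, and by the choice of a finite subcover. The proof involves no hypersurface, second fundamental form or tilt estimate, and it quotes no result from the literature.

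The proof also gives more. Although [DDH] state the theorem for convex integrands, their step 3 requires uniform ellipticity, and it fails for the $\ell^4$ norm. Here $F(x,\cdot)$ need not even be strictly convex. Convexity itself cannot be dropped. Both examples are in Section 4.

The elementary devices used below have classical sources. Differentiating at a zero of the Weierstrass excess is the idea behind Carathéodory's treatment of fields of extremals. The covering argument is the usual proof of Finsler's lemma. Weights with large logarithmic derivative go back to Hopf, and are used for varifolds in [W1].

## 2. The proof

We use two elementary facts. First, since $F(x,\cdot)$ is a norm, for $\xi\ne0$ and all $\eta$ we have
$$\xi\cdot F_\nu(x,\xi)=F(x,\xi),\qquad|\eta\cdot F_\nu(x,\xi)|\le F(x,\eta).\tag{3}$$
In particular, $F^*(x,F_\nu(x,\xi))=1$. Second, (1) gives the product rule
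$$\operatorname{div}_F(uX)=u\operatorname{div}_FX+\nabla u\cdot\big(FX-(\nu\cdot X)F_\nu\big).\tag{4}$$

**Lemma 2 (touching).** *Let $X$ be a $C^1$ vector field on an open subset of $\Omega$, with $|\nu\cdot X(x)|\le F(x,\nu)$ for all $x$ and $\nu$. Wherever equality holds with $\nu\neq0$,*
$$\operatorname{div}_FX=F\operatorname{div}X.$$

*Proof.* For one choice of sign, the nonnegative function $F\mp\nu\cdot X$ of $(x,\nu)$ vanishes at the given point. Hence so does its gradient:
$$F_x=\pm\nabla_x(\nu\cdot X),\qquad F_\nu=\pm X.$$
The last two terms of (1) therefore cancel. ∎

*Proof of Theorem 1.* The set $\Omega\setminus Z$ is the union of the open balls in $\Omega$ on which $\limsup_k\|V_k\|$ is finite. So $Z$ is relatively closed, and the masses are bounded on each compact subset of $\Omega\setminus Z$.

Suppose that (2) fails for some $f$ and $p$. Replace $f$ by $f-f(p)-|x-p|^4$, which leaves $\nabla f(p)$ and $D^2f(p)$ unchanged. Put $X=F_\nu(x,\nabla f)$. On a small closed ball $B\subset\Omega$ centred at $p$ we then have
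$$\nabla f\ne0,\qquad\operatorname{div}X>h,\qquad f<0=f(p)\ \text{ on }(Z\cap B)\setminus\{p\}.$$

**A pointwise inequality.** On the compact set $B\times\mathbb S^m$, define the continuous functions
$$A=\operatorname{div}_FX-hF,\qquad Q=\nabla f\cdot\big(FX-(\nu\cdot X)F_\nu\big).$$
By (3), we have $\nabla f\cdot X=F(x,\nabla f)\ge|\nabla f\cdot F_\nu|$ and $|\nu\cdot X|\le F$. Therefore
$$Q\ge F(x,\nabla f)\,\big(F-|\nu\cdot X|\big)\ge0.$$
Where $Q=0$, Lemma 2 applies and gives $A=F\,(\operatorname{div}X-h)>0$. So the relatively open sets $\{A+\lambda Q>0\}$, which increase with $\lambda>0$, cover $B\times\mathbb S^m$. By compactness, there are $\lambda,c>0$ such that
$$A+\lambda Q\ge c\quad\text{on }B\times\mathbb S^m.\tag{5}$$

**Integration.** Take $0\le\varphi\in C^1_c(\operatorname{int}B)$ with $\varphi=1$ on an open ball $U\ni p$. Since $f<0$ on the compact set $Z\cap(B\setminus U)$, there is $\varepsilon>0$ such that the compact set
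$$K=(B\setminus U)\cap\{f\ge-\varepsilon\}$$
is disjoint from $Z$. The $C^1$ function $\psi(t)=e^{\lambda t}\max(t+\varepsilon,0)^2$ satisfies $\psi'\ge\lambda\psi$. Put
$$Y=\varphi\,\psi(f)\,X,\qquad G=\operatorname{div}_FY-hF^*(x,Y)\,F.$$
Since $F^*(x,Y)=\varphi\,\psi(f)$, the function $G$ is continuous with compact support. It vanishes for $x\notin U\cup K$. For $x\in U$, (4) and (5) give
$$G=\psi(f)A+\psi'(f)Q\ge\psi(f)(A+\lambda Q)\ge c\,\psi(f).$$
By the definition of $\Lambda_B$, we have $\int G\,dV\le\|Y\|_\infty\Lambda_B(V)$. Hence every varifold $V$ satisfies
$$c\int_U\psi(f)\,d\|V\|\le\|Y\|_\infty\,\Lambda_B(V)+\|G\|_\infty\,\|V\|(K).\tag{6}$$
Take $V=V_k$. The right side has finite upper limit, because $K\cap Z=\emptyset$. The left side does not, because $p\in Z$ and $\psi(f(p))=\varepsilon^2>0$. This is a contradiction. ∎

## 3. The other formulations

The proof of Theorem 1 is complete. So that nothing has to be borrowed from [DDH], this section derives the smooth version stated in their introduction and the other two forms of their definition.

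### Smooth hypersurfaces

Let $M\subset\Omega$ be a properly embedded $C^2$ hypersurface with boundary, with local unit normal $\nu$ and outer conormal $\eta$. Given $Y$, put $W=FY-(\nu\cdot Y)F_\nu$ along $M$. This field does not depend on the sign of $\nu$, and it is tangent to $M$ by (3). The terms of $\operatorname{div}_MW$ that contain $DY$ are
$$F\,(\operatorname{div}Y-\nu\cdot DY\nu)-\nu\cdot DY(F_\nu-F\nu)=F\operatorname{div}Y-\nu\cdot DY\,F_\nu.$$
These are also the terms of (1) that contain $DY$. Hence $\operatorname{div}_FY=\operatorname{div}_MW-F\,H_F\cdot Y$ for a continuous field $H_F$ independent of $Y$. The divergence theorem gives
$$\delta_FM(Y)=\int_{\partial M}W\cdot\eta\,d\mathcal H^{m-1}-\int_MF\,H_F\cdot Y\,d\mathcal H^m.\tag{7}$$
Thus $H_F$ is the anisotropic mean curvature vector, normalized as in [DDH]. It is normal to $M$, since tangential flows supported away from $\partial M$ preserve the energy.

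**Corollary 3** ([DDH, Theorem 1.1]). *Let $M_k$ be such hypersurfaces, $F$-stationary away from their boundaries. Suppose $\limsup_k\mathcal H^{m-1}(\partial M_k\cap K)<\infty$ for every compact $K\subset\Omega$. Then their area blow-up set is an $(m,h)$-set for every $h\ge0$.*

This includes $F$-stable hypersurfaces, which as usual are understood to be stationary.

*Proof.* Here $H_F=0$, so (7) gives $\Lambda_K(M_k)\le C(F,K)\,\mathcal H^{m-1}(\partial M_k\cap K)$. Apply Theorem 1. ∎

### Barriers

Form (iii) of the definition concerns a closed region $N\supset Z$ with smooth boundary and inner unit normal $\nu_{\rm int}$. It requires
$$F(p,\nu_{\rm int})\,H_F(p)\cdot\nu_{\rm int}\le h\qquad\text{for }p\in Z\cap\partial N,$$
where $H_F$ is the mean curvature vector of $\partial N$.

To deduce this from (2), write $N=\{f\le0\}$ near $p$ with $\nabla f\ne0$, and put $X=F_\nu(x,\nabla f)$. Along $\partial N$, with $\nu=-\nu_{\rm int}$, we have $F_\nu=X$ and $\nu\cdot X=F$. By (4) and Lemma 2, $\operatorname{div}_F(uX)=uF\operatorname{div}X$ there, for every $u\in C^1_c$ supported near $p$. Comparison with (7) gives
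$$\operatorname{div}X=-H_F\cdot X=F\,H_F\cdot\nu_{\rm int}.$$
So the required inequality is (2).

### Test functions with a critical point

Form (i) of the definition is (2′) with its first term replaced by the minimum over $v\in\mathbb S^m$. It also allows $\nabla f(p)=0$, in which case the other two terms are read as zero. Only this case needs an argument.

Take $p=0$, and suppose for contradiction that $F_{\nu\nu}(0,v):D^2f(0)>0$ for all $v\in\mathbb S^m$. For small $\tau>0$, the matrix $S=D^2f(0)-\tau I$ is invertible and still satisfies
$$F_{\nu\nu}(0,v):S>0\qquad\text{for all }v\in\mathbb S^m.\tag{8}$$
By Taylor's formula, $q(x)=\frac12x\cdot Sx$ is negative on $(Z\cap B)\setminus\{0\}$ for a small closed ball $B$ about $0$. Since $F_{\nu\nu}\ge0$, (8) shows that $S$ has a positive eigenvalue. So there are points $y_j\to0$ in $B$ with $q(y_j)>0$, and these do not lie in $Z$.

Let $x_j$ maximize $q(\cdot-y_j)$ on $Z\cap B$. Then $x_j\to0$, so the gradients $\xi_j=S(x_j-y_j)$ tend to $0$. They are nonzero because $x_j\neq y_j$. For large $j$, (2′) gives
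$$F_{\nu\nu}(x_j,\xi_j/|\xi_j|):S\le C|\xi_j|.$$
Passing to a subsequence along which $\xi_j/|\xi_j|$ converges contradicts (8).

## 4. Two examples on the hypotheses

**The quadratic gain of step 3 can fail.** Let $F$ be the $\ell^4$ norm on $\mathbb R^2$, and let $f=x_2$. Then $X=e_2$ and
$$Q=F-\nu_2^4/F^3=\nu_1^4/F^3.$$
This vanishes to fourth order in the tilt. The proof above needs only the sign of $Q$ and the sign of $A$ on $\{Q=0\}$.

**Convexity is necessary.** Let $F=F(\nu)$ be even and one-homogeneous, positive and $C^2$ away from $0$, but not convex. Then there are unit vectors $n,e$ with $e\cdot D^2F(n)e<0$. Let $V_k$ be the hyperplane $n^\perp$ with multiplicity $k$. These varifolds are $F$-stationary, and $Z=n^\perp$.

For $t>0$, the function $f=n\cdot x-t(e\cdot x)^2$ attains its maximum on $Z$ at $0$. The left side of (2) there equals $-2t\,e\cdot D^2F(n)e$, which exceeds any given $h$ when $t$ is large. So among such translation-invariant energies, Theorem 1 holds exactly for the convex ones.
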